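\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Assumption}{Assumption}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\om}{\langle\omega\rangle}
\newcommand{\se}{\widehat{\mathrm{se}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{\bf Maximum likelihood under spatial confounding:\\ consistency, optimality and coverage}
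\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spatial regression coefficients are usually estimated jointly with the parameters of a Mat\'ern covariance. The infill theory of spatial confounding instead treats the shape of the covariance as given, and a wrong choice is known to cause inconsistency. We analyze the joint fit, in which variance, range, smoothness and nugget are estimated from the confounded data by ordinary or restricted maximum likelihood, for point observations at scattered sites in any dimension. For noise-free data, a deterministic inequality shows that the fit removes a confounder that is smoother than the covariate, however the two depend on each other. For stationary Gaussian fields whose confounding decays at high frequencies, we prove that the fit is consistent exactly when some estimator is, namely when the covariate is at most $d/2$ orders smoother than the residual field. On regular designs without measurement noise, it attains the minimax rate without knowledge of the smoothness or of the confounding. With noise, we determine the minimax rate and show that the fit can miss it. Finally, we find the threshold at which the usual confidence intervals become valid: the confounded part of the error should lie in the Cameron--Martin space of the residual field.
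\end{abstract}

\section{Introduction}
The effect of a covariate $X$ on a response observed at sites $s_1,\dots,s_n$ in a bounded set $D\subset\bbR^d$ is commonly estimated from the model
\begin{equation}\label{eq:model}
Y_i=\beta X(s_i)+W(s_i)+e_i,
\end{equation}
where the $e_i$ are measurement errors and $W$ is treated as a Gaussian Mat\'ern field independent of $X$. With $x$ and $y$ denoting the vectors of covariate values and responses, the reported slope and standard error are
\begin{equation}\label{eq:gls}
\hat\beta_n=\frac{x^\top\Sigma_{\hat\theta}^{-1}y}{x^\top\Sigma_{\hat\theta}^{-1}x},
\qquad \se_n=(x^\top\Sigma_{\hat\theta}^{-1}x)^{-1/2}.
\end{equation}
This is generalized least squares (GLS) with covariance parameters $\hat\theta$ fitted by maximum likelihood or restricted maximum likelihood (REML). In observational studies $W$ contains unmeasured causes and is rarely independent of $X$. Whether \eqref{eq:gls} can then be trusted is the central question in the literature on spatial confounding \citep{hodges2010,paciorek2010}.

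Infill asymptotics have given precise answers when the working covariance is fixed. \citet{bolin2024} showed that GLS can tend to zero if the covariate acts through a smoothing operator, and that it can diverge in other cases, the latter for eigenbasis observations. \citet{gilbert2023} proved consistency for covariates with non-spatial variation. For purely spatial covariates, and confounding that vanishes at high frequencies as in \citet{guan2023}, \citet{datta2025} found that $\beta$ can be estimated when $X$ is less than $d/2$ orders smoother than $W$, and not when it is more. They used differencing estimators, and showed that GLS with a misspecified covariance may fail where these succeed. For eigenbasis observations, \citet{huang2026} determined which fixed working smoothnesses give consistency and obtained minimax rates. \citet{engh2026} gave conditions for valid GLS inference with an estimated scale, and set the estimation of the covariance shape aside as a separate problem.

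These results make the behavior of GLS depend on a working covariance that, in practice, is chosen by the likelihood. \citet{bolin2024} estimate it in their application and in two of their experiments, but not in their theorems. To our knowledge, no previous result shows that the joint fit is consistent under confounding. A routine plug-in argument is not available. The fitted model is wrong, the range is in general not estimable \citep{zhang2004}, and the information about $\beta$ may grow as slowly as $\log n$ while the error in the log-likelihood grows as a power of $n$.

We show that the likelihood nevertheless chooses well. Let $\nu_X$ be the smoothness of $X$ and $\nu_V$ that of the part $V$ of $W$ that is independent of $X$. Suppose that the confounding at frequency $\omega$ is of order $|\omega|^{-\delta}$ with $\delta>0$, and put $\delta_*=\nu_V-\nu_X+d/2$. Then $\hat\beta_n$ is consistent if $\delta_*\ge0$, and no estimator is consistent if $\delta_*<0$. For $\delta_*>0$ and noise-free data, its error is at most of order
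\[
n^{-\min(\delta,\delta_*)/d},
\]
which no estimator can improve on a regular design. The usual confidence intervals are valid if $\delta>\delta_*$, and this threshold is sharp. We also treat noisy responses, and confounders that are neither Gaussian nor stationary.

Section~\ref{sec:main} states the results, first for arbitrary data and then for Gaussian fields. Section~\ref{sec:discussion} relates them to other work and lists what remains open. The proofs are collected in the appendix.

\section{Theoretical setup and main results}\label{sec:main}
We start with an inequality that holds for every data set and needs no stochastic model. We then specialize to Gaussian fields with fractional-order spectra, where it is possible to go beyond smooth confounders and to obtain sharp thresholds.

\subsection{General results}
The sites may change with $n$. Let $q_i$ be the distance from $s_i$ to the nearest other site, and let $L\ge1$ be a fixed constant.

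\begin{Assumption}\label{ass:design}
The sites lie in $D$ and satisfy
\[
\min_i q_i\ge n^{-L},\qquad \frac1n\sum_{i=1}^n\log_+\frac{1}{n^{1/d}q_i}\le L .
\]
\end{Assumption}

We call the design \emph{regular} if also $\min_iq_i\ge n^{-1/d}/L$. Grids and all other quasi-uniform designs are regular.

\begin{example}
Let the sites be drawn from a bounded density on $D$, independently of each other and of the fields. Then $\bbP(n^{1/d}q_i<u)\le Cu^d$, so for large $L$ Assumption~\ref{ass:design} holds with probability at least $1-C/L$. Our bounds are uniform over designs, so those that do not require regularity hold for random sites as well.
\end{example}

For an even integrable function $f$, let $K[f]$ be the $n\times n$ matrix with entries $\int_{\bbR^d}e^{\mathrm{i}\omega\cdot(s_j-s_k)}f(\omega)\md\omega$. Put $\om=\max(1,|\omega|)$ and, for $\alpha>d/2$,
\[
G_\alpha=K[\om^{-2\alpha}],\qquad M_{\alpha,\kappa}=K[(\kappa^2+|\omega|^2)^{-\alpha}].
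\]
Thus $M_{\alpha,\kappa}$ is a Mat\'ern covariance matrix with smoothness $\alpha-d/2$. The working covariance is
\[
\Sigma_\theta=\sigma^2M_{\alpha,\kappa}+\tau^2I,\qquad \theta=(\sigma^2,\alpha,\kappa,\tau^2),
\]
with $\alpha\in[\alpha_1,\alpha_2]\subset(d/2,\infty)$ and $\kappa\in[\kappa_1,\kappa_2]\subset(0,\infty)$. Either $\tau^2=0$ and $\sigma^2>0$, or \emph{the nugget is fitted} and $(\sigma^2,\tau^2)$ ranges over $[0,\infty)^2\setminus\{0\}$. Write $\|v\|_A^2=v^\top A^{-1}v$ and
\[
\ell(\beta,\theta)=\log\det\Sigma_\theta+\|y-\beta x\|^2_{\Sigma_\theta}.
\]
Throughout, $\hat\theta$ is any estimator for which $\hat\beta_n$ in \eqref{eq:gls} satisfies
\begin{equation}\label{eq:fit}
\ell(\hat\beta_n,\hat\theta)\le\inf\ell+L_0\log n
\end{equation}
for some constant $L_0$. This covers the maximum likelihood estimator and, as we check in Appendix~\ref{app:general}, REML. If $y$ is a multiple of $x$, we let $\hat\beta_n$ be that multiple.

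To measure roughness at the resolution of the design, define
\[
\Gamma_\alpha=n^{2\alpha/d-1}G_\alpha,\qquad \Gamma=\Gamma_{\alpha_1}+\Gamma_{\alpha_2}+I .
\]
Up to constants, $\|v\|^2_{\Gamma_\alpha+I}$ is the minimum over functions $g$ of the smoothing spline criterion $\sum_i(v_i-g(s_i))^2+n^{1-2\alpha/d}\|g\|_{H^\alpha}^2$, where $H^\alpha$ is the Sobolev space on $\bbR^d$.

\begin{Theorem}\label{thm:det}
Under Assumption~\ref{ass:design} there is a constant $C$ such that, for all large $n$, all $x\neq0$ and $y$ in $\bbR^n$, all $\beta\in\bbR$ and all $\alpha\in[\alpha_1,\alpha_2]$,
\[
|\hat\beta_n-\beta|\le C\,\frac{\|y-\beta x\|_{\Gamma_\alpha}}{\|x\|_\Gamma}.
\]
If the nugget is fitted or the design is regular, $\Gamma_\alpha$ may be replaced by $\Gamma_\alpha+I$.
\end{Theorem}

The fit is therefore close to any slope that leaves residuals smoother than the covariate. The following corollary puts no restriction on how $W$ depends on $X$. For instance, $W$ can be a nonlinear function of a smoothed version of $X$.

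\begin{Corollary}\label{cor:any}
Let Assumption~\ref{ass:design} hold and let $Y_i=\beta X(s_i)+W(s_i)$, where $X$ is a centered stationary Gaussian field with spectral density at least $c\om^{-2\nu_X-d}$. Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $W$ is centered and second-order stationary with spectral density at most $C\om^{-2\nu_W-d}$, where $\nu_W+d/2\in[\alpha_1,\alpha_2]$.
\item The paths of $W$ are locally H\"older of order $\nu_W\in(0,\alpha_2)$, and the nugget is fitted or the design is regular.
\end{enumerate}
Then $\hat\beta_n-\beta=O_\bbP(n^{-(\nu_W-\nu_X)/d})$.
\end{Corollary}

\subsection{Gaussian fields with fractional-order spectra}
If $(X,W)$ is a stationary Gaussian pair with a spectral density, then $W=\cT X+V$. Here $V$ is independent of $X$, and $\cT$ is the linear filter whose transfer function $T$ is the cross-spectral density divided by the spectral density of $X$. The function $T$ describes the confounding at each frequency. Fix $a,b>d/2$, $\eta\in(0,2]$, $\tau_0\ge0$ and $\delta>\min(0,b-a)$, and put
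\[
\nu_X=a-d/2,\qquad\nu_V=b-d/2,\qquad b_0=\min(b,a+\delta),\qquad\delta_*=\nu_V-\nu_X+d/2 .
\]

\begin{Assumption}\label{ass:gauss}
The data follow \eqref{eq:model} with $W=\cT X+V$. The centered stationary Gaussian fields $X$ and $V$ and the errors $e_i\sim\pN(0,\tau_0^2)$ are mutually independent. For some $\sigma_0^2\in[L^{-1},L]$, the spectral densities and the transfer function satisfy
\begin{gather*}
L^{-1}\om^{-2a}\le f_X(\omega)\le L\om^{-2a},\qquad |T(\omega)|\le L\om^{-\delta},\\
f_V(\omega)\ge L^{-1}\om^{-2b},\qquad |f_V(\omega)-\sigma_0^2\om^{-2b}|\le L\om^{-2b-\eta}.
\end{gather*}
The interval $[\alpha_1,\alpha_2]$ contains $b_0$. The nugget is fitted if $\tau_0>0$. If $\tau_0=0$, it may be fitted provided that the design is regular.
\end{Assumption}

Neither $X$ nor $V$ needs to be Mat\'ern, and $T$ is arbitrary apart from its envelope. All statements below are uniform over $\beta\in\bbR$ and over the designs and spectra allowed by the assumptions. The rates involve the highest frequency that the response resolves,
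\[
N=\begin{cases}n^{1/d}&\text{if }\tau_0=0,\\ n^{1/(2b_0)}&\text{if }\tau_0>0,\end{cases}
\qquad\text{and}\qquad
\varrho_n=\begin{cases}N^{-\delta_*}&\text{if }\delta_*>0,\\(\log n)^{-1/2}&\text{if }\delta_*=0,\\1&\text{if }\delta_*<0.\end{cases}
\]
The following is our main result.

\begin{Theorem}\label{thm:rate}
Let Assumptions~\ref{ass:design} and~\ref{ass:gauss} hold with $\delta>0$. Then
\[
\hat\beta_n-\beta=O_\bbP(N^{-\delta}+\varrho_n).
\]
In particular, $\hat\beta_n$ is consistent if $\nu_X\le\nu_V+d/2$. If $\nu_X>\nu_V+d/2$, no estimator is consistent, even if $T=0$ and the spectra are known.
\end{Theorem}

Estimating the covariance from confounded data thus loses no part of the region where the slope is estimable, including its boundary. The next theorem determines when the rate is the best possible.

\begin{Theorem}\label{thm:minimax}
Suppose that the design is regular and $\delta>0$, and define
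\[
r_n=\begin{cases}N^{-\delta}+\varrho_n&\text{if $\tau_0=0$ or $\delta\ge\delta_*$},\\
n^{-\delta/\max(d,\,2\delta+2\nu_X)}&\text{if $\tau_0>0$ and $\delta<\delta_*$}.\end{cases}
\]
There is $c>0$ such that, for large $n$, every estimator $\tilde\beta_n$ satisfies
\[
\sup\bbP(|\tilde\beta_n-\beta|\ge cr_n)\ge1/4,
\]
where the supremum is over the models in Assumption~\ref{ass:gauss}. In the first case the error $O_\bbP(r_n)$ is attained by $\hat\beta_n$. In the second it is attained by GLS with working covariance $G_{b_0}+nR^{-2b_0}I$, where $R=n^{1/\max(d,\,2\delta+2\nu_X)}$.
\end{Theorem}

The estimator $\hat\beta_n$ does not use $\nu_X$, $\nu_V$ or $\delta$, so in the first case it adapts to all three without a logarithmic loss. We next consider the intervals $\hat\beta_n\pm z\,\se_n$.

\begin{Theorem}\label{thm:wald}
Let Assumptions~\ref{ass:design} and~\ref{ass:gauss} hold, and suppose that $\nu_X\ge\nu_V$ or that the design is regular.
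\begin{enumerate}[(i)]
\item If $\delta>\delta_*\ge0$, then $(\hat\beta_n-\beta)/\se_n\to\pN(0,1)$ in distribution, and $\se_n$ is of exact order $\varrho_n$ in probability.
\item Suppose that $\delta_*>0$ and $\re T(\omega)\ge L^{-1}\om^{-\delta}$. If $\nu_V-\nu_X<\delta<\delta_*$, then there are $c,C>0$ such that
\[
\bbP(cN^{-\delta}\le\hat\beta_n-\beta\le CN^{-\delta})\to1,
\]
and the coverage of $\hat\beta_n\pm z\,\se_n$ tends to zero for every $z$. If $\delta=\delta_*$, the convergence in (i) fails.
\end{enumerate}
\end{Theorem}

For $\tau_0>0$ and $\max(0,\nu_V-\nu_X)<\delta<\delta_*$, part (ii) gives an error of exact order $n^{-\delta/(2b)}$. Since $2b>\max(d,2\delta+2\nu_X)$ in this range, the likelihood fit then misses the minimax rate by a power of $n$. The estimator in Theorem~\ref{thm:minimax} recovers the rate by using a working nugget that tends to zero.

Both thresholds can be read in terms of the Cameron--Martin space of $V$, which is locally $H^b$. The paths of $X$ lie outside this space exactly when $\delta_*\ge0$. When $|T|$ is of exact order $\om^{-\delta}$, the paths of $\cT X$ lie inside it exactly when $\delta>\delta_*$. Consistency thus needs the covariate to be outside the Cameron--Martin space, and valid intervals need the confounding to be inside it.

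\begin{example}
Let $(X,W)$ be a bivariate Mat\'ern field with smoothness parameters $\nu_X,\nu_W,\nu_{XW}$ and coherence bounded away from one, where $\nu_{XW}>\nu_X$ and $2\nu_{XW}>\nu_X+\nu_W$. Then $\nu_V=\nu_W$ and $\delta=2(\nu_{XW}-\nu_X)$. The fit is consistent if $\nu_X\le\nu_W+d/2$. On a regular design its intervals are then valid if $2\nu_{XW}>\nu_X+\nu_W+d/2$.
\end{example}

The model of \citet{bolin2024} is the case where the pointwise slope is zero and $\cT=\beta\cS$. The last result shows that both of their phenomena persist when the covariance is estimated from point data.

\begin{Corollary}\label{cor:self}
Let $Y_i=\beta(\cS X)(s_i)+V(s_i)+e_i$ with $\beta\neq0$, where the transfer function of $\cS$ is real and lies between two positive multiples of $\om^{2\gamma}$. Let the remaining conditions in Assumptions~\ref{ass:design} and~\ref{ass:gauss} hold with $\delta=-2\gamma$. If $\gamma<0$ and $\nu_X\le\nu_V+d/2$, then $\hat\beta_n\to0$ in probability. If $0<2\gamma<\nu_X-\nu_V<d/2$, then $\hat\beta_n/\beta$ tends to $+\infty$ in probability, at the exact rate $N^{2\gamma}$.
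\end{Corollary}

\section{Discussion}\label{sec:discussion}
The standard geostatistical fit estimates the association between response and covariate at the finest scales. If that association is the effect of interest, then under our assumptions no other method is consistent in more cases, and on regular designs without noise no method has a better worst-case rate. If the effect acts through a smoothing operator, the fit converges to the wrong quantity, and the operator itself has to be modeled \citep{bolin2026}. Consistency also does not justify the reported standard errors, which require the stronger condition $\delta>\delta_*$.

The threshold $d/2$ is due to \citet{yu2022} without confounding and to \citet{datta2025} with it. Our contribution is that the joint fit reaches it. The noise-free rate in Theorem~\ref{thm:minimax} has the same form as the one that \citet{huang2026} obtained for eigenbasis observations. That paper also shows that aliasing destroys identification on a fixed lattice, and the second construction in our lower bound is a quantitative version of this idea which needs no lattice. Huang lists the boundary case for stationary fields on $\bbR^d$, and GLS with a nugget under point sampling, as open. Theorem~\ref{thm:rate} covers the former, and covers the latter for a fitted covariance. The condition $\delta>\delta_*$ corresponds to the bound that \citet{engh2026} imposes on the conditional mean of the error. The need to undersmooth with noisy data is analogous to the finding of \citet{rice1986} for partial splines.

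Likelihood estimation of the smoothness without confounding has been studied by, among others, \citet{karvonen2023}, who also uses Sobolev bounds on determinants and quadratic forms, and by \citet{simas2026}. The proof of Lemma~\ref{lem:hell} uses the classical affinity bound for likelihood ratios \citep{barron1991,wong1995}. We apply it to the joint law of covariate and response, so that confounding enters as a Kullback--Leibler approximation error. This error is too large to locate $\beta$ near the threshold, but it is small enough to locate the tail of the covariance.

Several questions remain. Theorems~\ref{thm:rate}--\ref{thm:wald} concern one covariate, observed without error, in a model without an intercept. They also require the spectrum of $V$ to be asymptotically isotropic. We have not shown optimality on irregular designs, where close pairs of sites carry extra information, and the optimal estimator for noisy data uses the exponents. An adaptive version of that estimator would be of particular interest.

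\appendix
\section{Collected proofs}
Throughout, $n$ is large, and $c,C$ are positive constants that may change from line to line. For symmetric matrices, $A\lesssim B$ means that $CB-A$ is positive semidefinite, and $A\asymp B$ means that $A\lesssim B\lesssim A$. We write $\lambda_j(A)$ for the $j$th largest eigenvalue and $\lambda_j(A;B)=\lambda_j(B^{-1/2}AB^{-1/2})$. All exponents belong to a compact interval $\cA\subset(d/2,\infty)$, taken as large as needed, and the constants are uniform over $\cA$ and over $\kappa\in[\kappa_1,\kappa_2]$. With $\hat v(\omega)=\sum_jv_je^{\mathrm{i}\omega\cdot s_j}$ we have $v^\top K[f]v=\int|\hat v|^2f$. Inequalities between spectral densities therefore pass to the matrices. In particular, $M_{\alpha,\kappa}\asymp G_\alpha$.

We use two facts about centered, jointly Gaussian vectors $p,q$ with covariances $C_p,C_q$:
\begin{align}
\Var(p^\top Rq)&\le2\tr(R^\top C_pRC_q)&&\text{for every matrix }R,\label{eq:var}\\
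\bbP\{p^\top Rp\le u\,\pE(p^\top Rp)\}&\le(eu)^{1/2}&&\text{for positive definite $R$ and $C_p\ne0$}.\label{eq:small}
\end{align}
The first holds because $\Var(Z^\top AZ)\le2\tr(A^\top A)$ for standard normal $Z$. For the second, normalize the mean to one and apply Markov's inequality to $\pE\exp(-tp^\top Rp)\le(1+2t)^{-1/2}$ with $t=1/(2u)$.

\subsection{Matrix estimates}
Assumption~\ref{ass:design} is in force in this subsection.

\begin{Lemma}\label{lem:eig}
\begin{enumerate}[(i)]
\item $\lambda_j(G_\alpha)\lesssim nj^{-2\alpha/d}$, and $\lambda_j(G_\alpha;G_{\alpha'})\lesssim j^{-2(\alpha-\alpha')/d}$ if $\alpha\ge\alpha'$.
\item $G_\alpha\gtrsim\diag(q_i^{2\alpha-d})$.
\item $\lambda_j(G_\alpha)\gtrsim nj^{-2\alpha/d}$ for $j\le cn$.
\item If the design is regular and $1\le R\le n^{1/d}$, then $K[\om^{-2\alpha}1_{|\omega|>R}]\lesssim nR^{-2\alpha}I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
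(i) Enclose $\overline D$ in an open cube of side $l$, and let $\chi$ be smooth, supported in the cube and equal to one on $D$. Let $k$ range over $(2\pi/l)\mathbb{Z}^d$. Expanding $\chi(s)e^{\mathrm{i}\omega\cdot s}$ in a Fourier series and $\chi(s)e^{\mathrm{i}k\cdot s}$ in a Fourier integral gives
\[
\hat v(\omega)=\sum_kh_1(\omega-k)\hat v(k),\qquad \hat v(k)=\int h_2(k-\omega)\hat v(\omega)\md\omega,
\]
with Schwartz functions $h_1,h_2$. By the Cauchy--Schwarz inequality and $\om\le2\langle k\rangle\langle\omega-k\rangle$,
\[
v^\top G_\alpha v\asymp\sum_k\langle k\rangle^{-2\alpha}|\hat v(k)|^2 .
\]
Choose a symmetric set of fewer than $j$ lattice points outside which $\langle k\rangle\gtrsim j^{1/d}$. The real vectors with $\hat v=0$ on this set form a subspace of codimension less than $j$, and the second bound follows from the min--max principle. For the first, the terms in the set form a matrix of rank less than $j$, and the other terms form a positive semidefinite matrix of trace at most $Cnj^{1-2\alpha/d}$. Hence $\lambda_{2j-1}(G_\alpha)\lesssim nj^{-2\alpha/d}$.

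(ii) Up to a constant, $G_\alpha=EE^*$, where $E\colon H^\alpha\to\bbR^n$ is evaluation at the sites. Thus
\begin{equation}\label{eq:interp}
\|v\|_{G_\alpha}\asymp\min\{\|g\|_{H^\alpha}:g(s_i)=v_i\text{ for all }i\}.
\end{equation}
Take $g=\sum_iv_i\phi((\cdot-s_i)/q_i)$, where $\phi$ is smooth, $\phi(0)=1$, and $\phi$ is supported in the open ball of radius $1/2$. The terms have disjoint supports, so $\|g\|_{H^\alpha}^2\lesssim\sum_iv_i^2q_i^{d-2\alpha}$ for integers $\alpha\ge0$. Interpolation between weighted $\ell_2$ spaces and between Sobolev spaces \citep[Chapters 5 and 6]{bergh1976} extends this to real $\alpha$.

(iii) At least $n/2$ sites have $q_i\ge e^{-2L}n^{-1/d}$. Divide the cube into $k^d$ congruent cells, where now $k\le n^{1/d}$ is a positive integer. Each cell holds at most $Cn/k^d$ of these sites, so at least $ck^d$ cells hold $n/(4k^d)$ or more. A fraction $3^{-d}$ of those cells have non-overlapping threefold enlargements. For each of them take a scaled translate of a fixed smooth function that equals one on the cell and is supported in its enlargement. These functions span a space of dimension at least $ck^d$ on which $|Eg|^2\gtrsim nk^{-2\alpha}\|g\|_{H^\alpha}^2$. Now choose $k\asymp j^{1/d}$.

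(iv) Take $\phi$ in (ii) even and nonnegative, so that its Fourier transform is bounded away from zero on the unit ball. For $r\ge Ln^{1/d}$ the functions $\phi(r(\cdot-s_i))$ have disjoint supports, and Plancherel's identity gives $\int_{|\omega|\le r}|\hat v|^2\lesssim r^d|v|^2$. So this integral is at most $C\max(r^d,n)|v|^2$ for every $r$. Sum over the shells $2^kR<|\omega|\le2^{k+1}R$, $k\ge0$.
\end{proof}

Parts (i) and (ii) and Assumption~\ref{ass:design} give
\begin{equation}\label{eq:det}
n^{-C}I\lesssim G_\alpha\lesssim nI,\qquad -Cn\le\log\det\Gamma_\alpha\le\log\det(\Gamma_\alpha+I)\le Cn ,
\end{equation}
where the last bound uses $\sum_{j\le n}\log(n/j)\le n$. For a regular design, (ii) also gives $\Gamma_\alpha\gtrsim I$.

The next lemma supplies subspaces that play the role of frequency bands on a scattered design.

\begin{Lemma}\label{lem:band}
There is $c_0>0$ such that for each real $j\in[1,c_0n]$ there is a subspace $E_j\subset\bbR^n$ of dimension at least $j$ with the following property. For all nonzero $v\in E_j$ and all $\alpha,\alpha'\in\cA$,
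\[
v^\top G_\alpha v\asymp nj^{-2\alpha/d}|v|^2,\qquad
\log\frac{v^\top M_{\alpha,\kappa}v}{v^\top M_{\alpha',\kappa}v}=-(\alpha-\alpha')\Big\{\frac2d\log j+O(1)\Big\}.
\]
\end{Lemma}

\begin{proof}
Choose $\alpha_->d/2$ and $\alpha_+$ with $\cA\subset(\alpha_-,\alpha_+)$, and let $\alpha_0$ be their midpoint. Let $E_j$ consist of the vectors in the span of the first $4\lceil j\rceil$ eigenvectors of $G_{\alpha_0}$ that are orthogonal to the first $\lceil j\rceil$ eigenvectors of both $G_{\alpha_-}$ and $G_{\alpha_+}$. By H\"older's inequality, the function
\[
\alpha\mapsto\log\{j^{2\alpha/d}\,v^\top M_{\alpha,\kappa}v/(n|v|^2)\}
\]
is convex. By Lemma~\ref{lem:eig}(i) and (iii), it is at most $C$ at $\alpha_\pm$ and at least $-C$ at $\alpha_0$. It is therefore uniformly bounded on $[\alpha_-,\alpha_+]$ and uniformly Lipschitz on $\cA$.
\end{proof}

In the following lemma, $a,b\in\cA$ and $N\in[1,n^{1/d}]$ are arbitrary. Put $m=N^d$ and $\vartheta=nN^{-2b}$. Let $\Lambda=G_b+\vartheta I$, and if $N=n^{1/d}$ also allow $\Lambda=G_b$. Define
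\[
J(\alpha)=\tr(\Lambda^{-1}G_\alpha),\qquad S(\alpha)=\sum_{j\le m}j^{-2(\alpha-b)/d}.
\]

\begin{Lemma}\label{lem:trace}
\begin{enumerate}[(i)]
\item $J(\alpha)\gtrsim S(\alpha)\gtrsim mN^{2(b-\alpha)}$.
\item If $\alpha\ge b$ or the design is regular, then $J(\alpha)\lesssim S(\alpha)$ and $\lambda_1(G_\alpha;\Lambda)\lesssim\max(1,N^{2(b-\alpha)})$.
\item For $\delta>0$, $J(a+\delta/2)\lesssim N^{-\delta}J(a)+J(a)^{1/2}$. The last term can be omitted if $\delta<2(b-a)+d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $j\le\min(m,c_0n)$ we have $\vartheta\le nj^{-2b/d}$. Testing on $E_j$ gives $\lambda_j(G_\alpha;\Lambda)\gtrsim j^{-2(\alpha-b)/d}$. Sum over these $j$.

(ii) Indices $j>m$ occur only when $\Lambda=G_b+\vartheta I$. For them, $\lambda_j(G_\alpha;\Lambda)\le\lambda_j(G_\alpha)/\vartheta\lesssim N^{2b}j^{-2\alpha/d}$, which sums to at most $CmN^{2(b-\alpha)}$. For $j\le m$ and $\alpha\ge b$, use Lemma~\ref{lem:eig}(i). For $\alpha<b$ and a regular design, split the spectral density at $|\omega|=N$ and use Lemma~\ref{lem:eig}(iv) to get
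\[
G_\alpha\lesssim N^{2(b-\alpha)}(G_b+\vartheta I)\lesssim N^{2(b-\alpha)}\Lambda .
\]
When $\Lambda=G_b$, the last step uses $\Gamma_b\gtrsim I$.

(iii) If $a+\delta/2<b$, then $\om^{-2a-\delta}\le N^{-\delta}\om^{-2a}+N^{2(b-a)-\delta}\om^{-2b}$. Since $J(b)\lesssim m$ by (ii), part (i) gives $J(a+\delta/2)\lesssim N^{-\delta}J(a)$. If $a+\delta/2\ge b$, then $J(a+\delta/2)\lesssim S(a+\delta/2)$. This sum is at most $CN^{-\delta}S(a)$ if $\delta<2(b-a)+d$, and it is bounded if $\delta>2(b-a)+d$. In the case of equality it is at most $1+\log m\lesssim S(a)^{1/2}$, because then $S(a)\gtrsim N^\delta$.
\end{proof}

\subsection{General results}\label{app:general}
Write $\Sigma_\theta=s\Sigma^\circ$ with $s=\sigma^2+\tau^2$, and let $U=\min_\beta\|y-\beta x\|^2_{\Sigma^\circ}$. The matrices $\Sigma^\circ$ form a compact family with eigenvalues in $[n^{-C},n^C]$, so the maximum likelihood and REML estimators exist when $x$ and $y$ are linearly independent. They minimize
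\[
n\log U+\log\det\Sigma^\circ\qquad\text{and}\qquad n\log U+\log\det\Sigma^\circ+\log(\|x\|^2_{\Sigma^\circ}/U),
\]
respectively. The additional term varies by at most $C\log n$ over the family, and the REML scale $s=U/(n-1)$ increases $\ell$ by at most one. Hence REML satisfies \eqref{eq:fit}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The spectral density of $\Gamma_\alpha$ is $n^{-1}(n^{-1/d}\om)^{-2\alpha}$, which is monotone in $\alpha$ for each $\omega$. Hence $\Gamma_\alpha+I\lesssim\Gamma$ for $\alpha\in[\alpha_1,\alpha_2]$. Given $\theta$, put $h=\max(\sigma^2n^{1-2\alpha/d},\tau^2)$. Then $\Sigma_\theta\lesssim h\Gamma$, and $\log\det\Sigma_\theta\ge n\log h-Cn$ by \eqref{eq:det}. For $r=y-\hat\beta_nx\neq0$, minimizing over $h>0$ gives
\[
\ell(\hat\beta_n,\hat\theta)\ge\inf_{h>0}\{n\log h+c\|r\|_\Gamma^2/h\}-Cn\ge n\log(\|r\|_\Gamma^2/n)-Cn .
\]
Now fix $\beta$ and $\alpha$, and let $w=y-\beta x$. Let $A=\Gamma_\alpha$, or $A=\Gamma_\alpha+I$ if the nugget is fitted. The working family contains all positive multiples of a matrix $A'\asymp A$. Choosing the best multiple and using \eqref{eq:det},
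\[
\inf\ell\le n\log(\|w\|_A^2/n)+Cn .
\]
By \eqref{eq:fit}, $\|r\|_\Gamma\le C\|w\|_A$, and this is trivial if $r=0$. Therefore
\[
|\hat\beta_n-\beta|\,\|x\|_\Gamma=\|w-r\|_\Gamma\le C\|w\|_A .
\]
For a regular design, $\Gamma_\alpha\asymp\Gamma_\alpha+I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
For $v\in E_{c_0n}$, Lemma~\ref{lem:band} gives $v^\top\Gamma v\lesssim|v|^2$ and $v^\top\Cov(x)v\gtrsim n^{-2\nu_X/d}|v|^2$. Hence $\pE\|x\|_\Gamma^2\gtrsim n^{1-2\nu_X/d}$, and $1/\|x\|_\Gamma=O_\bbP(n^{\nu_X/d-1/2})$ by \eqref{eq:small}. It remains to show that the numerator in Theorem~\ref{thm:det} is $O_\bbP(n^{1/2-\nu_W/d})$.

In case (i), take $\alpha=\nu_W+d/2$. Then $\pE\|w\|^2_{\Gamma_\alpha}\lesssim n^{1-2\alpha/d}\,n=n^{1-2\nu_W/d}$.

In case (ii), let $g$ be the result of applying a smooth low-pass filter with cutoff $n^{1/d}$ to $\chi W$. The dyadic frequency blocks of $\chi W$ have size $O(2^{-k\nu_W})$ in both $L_\infty$ and $L_2$. So, almost surely, $\sup|g-\chi W|=O(n^{-\nu_W/d})$ and $\|g\|_{H^{\alpha_2}}=O(n^{(\alpha_2-\nu_W)/d})$. By \eqref{eq:interp},
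\[
\|w\|_{\Gamma_{\alpha_2}+I}\le|w-Eg|+Cn^{1/2-\alpha_2/d}\|g\|_{H^{\alpha_2}}=O(n^{1/2-\nu_W/d}).\qedhere
\]
\end{proof}

\subsection{Gaussian fields with fractional-order spectra}
Both assumptions are now in force. Write $w=y-\beta x=z+w_0$, where $z_i=(\cT X)(s_i)$, and put
\[
K_X=K[f_X],\qquad K_z=\Cov(z)\lesssim G_{a+\delta},\qquad \Sigma_0=\Cov(w_0)=K[f_V]+\tau_0^2I .
\]
We use Lemma~\ref{lem:trace} with $b_0$ in place of $b$ and with the $N$ of Theorem~\ref{thm:rate}. We take $\Lambda=G_{b_0}$ if $\tau_0=0$, and $\Lambda=G_{b_0}+I$ if $\tau_0>0$, in which case $\vartheta=1$. Let $\theta_*=(\sigma_0^2,b_0,\kappa_1,\tau_0^2)$ and $\Sigma_*=\Sigma_{\theta_*}$. Then
\[
\Cov(w)\lesssim\Lambda\asymp\Sigma_* .
\]
If $a+\delta>b$, then $b_0=b$, $S(a)\asymp\varrho_n^{-2}$, and
\begin{equation}\label{eq:tail}
\Sigma_0\asymp\Sigma_*,\qquad\pm(\Sigma_0-\Sigma_*)\lesssim G_{b+\eta/2}.
\end{equation}

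Let $P$ be the law of $(x,w)$. Let $Q_{t,\theta}$ be the law under which $x\sim\pN(0,K_X)$ and $w-tx\sim\pN(0,\Sigma_\theta)$ are independent. Put $Q_*=Q_{0,\theta_*}$, $\hat t=\hat\beta_n-\beta$ and $\hat Q=Q_{\hat t,\hat\theta}$, and denote densities by lower-case letters. The Bhattacharyya distance $B(P,Q)=-\log\int\sqrt{pq}$ does not increase under marginalization. For centered Gaussian laws with covariances $A$ and $A'$ it equals
\begin{equation}\label{eq:bhat}
\sum_j\varphi(\lambda_j(A';A)),\qquad\varphi(\lambda)=\frac12\log\frac{1+\lambda}{2\sqrt\lambda}\ge0 .
\end{equation}

\begin{Lemma}\label{lem:hell}
If $a+\delta>b$, then $B(P,\hat Q)+B(P,Q_*)=O_\bbP(m^{1-\epsilon})$ for some $\epsilon\in(0,1)$. If $a+\delta\le b$ and $\tau_0>0$, then $B(P,\hat Q)=O_\bbP(m)$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be the Kullback--Leibler divergence $\pE\log(p/q_*)$. Jensen's inequality gives $B(P,Q_*)\le\Delta/2$. We first show that $B(P,\hat Q)=O_\bbP(\Delta+\log n)$.

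With probability tending to one, $n^{-C}\le|x|\le n$, $|w|\le n$, and the distance from $w$ to the span of $x$ is at least $n^{-C}$. The last claim holds because, given $X$, the vector $w$ is Gaussian with covariance at least $n^{-C}I$. Since the eigenvalues of $\Sigma^\circ$ lie in $[n^{-C},n^C]$, on this event $|\hat t|\le n^C$ and $U\in[n^{-C},n^C]$. Comparing $\ell$ at different scales in \eqref{eq:fit} shows that $\hat\sigma^2+\hat\tau^2\asymp U/n$. So $(\hat t,\hat\theta)$ belongs to the deterministic convex set of parameters with $|t|\le n^C$ and $n^{-C}\le\sigma^2+\tau^2\le n^C$.

On this set, the covariance matrix of $Q_{t,\theta}$, its inverse and its first derivatives have norms at most $n^C$. Hence $\log q_{t,\theta}(x,w)$ and $B(P,Q_{t,\theta})$ are Lipschitz in $(t,\theta)$ with constant $n^C$, and a deterministic grid of $n^C$ points approximates both to within one. At each grid point, Markov's inequality applied to $(q_{t,\theta}/p)^{1/2}$ gives
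\[
\bbP\{\log(q_{t,\theta}/p)>-2B(P,Q_{t,\theta})+2u\}\le e^{-u}.
\]
Take $u$ to be a large multiple of $\log n$ and use a union bound. Since $-2\log q_{t,\theta}$ differs from $\ell(\beta+t,\theta)$ by a term free of $(t,\theta)$, \eqref{eq:fit} shows that, with probability tending to one,
\[
2B(P,\hat Q)\le\log(p/\hat q)+C\log n\le\log(p/q_*)+C\log n .
\]
The claim follows because $\pE\log_+(p/q_*)\le\Delta+1$.

It remains to bound $\Delta$. Conditioning on the whole field $X$ and using convexity of the divergence,
\[
2\Delta\le\tr(\Sigma_*^{-1}K_z)+\sum_j(\rho_j-1-\log\rho_j),\qquad\rho_j=\lambda_j(\Sigma_0;\Sigma_*).
\]
If $a+\delta>b$, then by \eqref{eq:tail} the $\rho_j$ lie in $[c,C]$, and the sum is at most $C\sum_j|\rho_j-1|\lesssim J(b+\eta/2)$. By Lemma~\ref{lem:trace}(ii), $\Delta\lesssim S(a+\delta)+S(b+\eta/2)\lesssim m^{1-\epsilon}$.

If $a+\delta\le b$ and $\tau_0>0$, then $\tr(\Sigma_*^{-1}K_z)+\sum_j(\rho_j-1)\le\tr\{\Sigma_*^{-1}(K_z+K[f_V])\}\lesssim J(b_0)\lesssim m$. Moreover,
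\[
-\sum_j\log\rho_j\le\log\det(I+CG_{b_0})\le\sum_j\log\{1+C(m/j)^{2b_0/d}\}\lesssim m .
\]
In both cases $m$ is a positive power of $n$, so the term $\log n$ is absorbed.
\end{proof}

\begin{Lemma}\label{lem:loc}
If $a+\delta>b$, there is $\epsilon_1>0$ such that, with probability tending to one,
\[
|\hat\sigma^2-\sigma_0^2|+|\hat\alpha-b|+|\hat\tau^2-\tau_0^2|/\vartheta\le n^{-\epsilon_1}.
\]
\end{Lemma}

\begin{proof}
Put $u=m^{-\epsilon/4}$. We have $\varphi(\lambda)\gtrsim u^2$ whenever $|\lambda-1|>u$. By \eqref{eq:bhat} and Lemma~\ref{lem:hell}, the covariances of $\hat Q$ and $Q_*$ each have $O_\bbP(m^{1-\epsilon/2})$ eigenvalues relative to that of $P$ outside $[1-u,1+u]$. So there is a subspace $H\subset\bbR^{2n}$ of codimension $O_\bbP(m^{1-\epsilon/2})$ on which these two covariances agree up to a factor $1+O(u)$. That is, for $(v_0,v)\in H$,
\[
(v_0+\hat tv)^\top K_X(v_0+\hat tv)+v^\top\Sigma_{\hat\theta}v=\{1+O(u)\}(v_0^\top K_Xv_0+v^\top\Sigma_*v).
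\]
Let $H_0$ be the space of $v$ such that both $(0,v)$ and $(-\hat tv,v)$ are in $H$. The first choice bounds $v^\top\Sigma_{\hat\theta}v$ from above and the second from below, so
\begin{equation}\label{eq:close}
v^\top\Sigma_{\hat\theta}v=\{1+O(u)\}\,v^\top\Sigma_*v,\qquad v\in H_0 .
\end{equation}
This removes the unknown slope from the comparison. With probability tending to one, $H_0$ has codimension less than $m^{1-\epsilon/4}$. It then contains a unit vector of $E_j$ for each of
\[
j_1=m^{1-\epsilon/4},\qquad j_2=m^{1-\epsilon/8},\qquad j_3=c_0n .
\]

For $j=j_3$ we have $v^\top\Sigma_*v\lesssim\vartheta$, so $\hat\tau^2\lesssim\vartheta$. For $j=j_1,j_2$ we have $v^\top G_bv\asymp\vartheta(m/j)^{2b/d}\ge\vartheta m^{\epsilon/8}$, so both nuggets have relative size $O(m^{-\epsilon/8})$ in \eqref{eq:close}. For all three values of $j$, the range has a small effect:
\[
|v^\top(M_{b,\hat\kappa}-M_{b,\kappa_1})v|\lesssim v^\top G_{b+1}v\lesssim j^{-2/d}\,v^\top G_bv .
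\]
Lemma~\ref{lem:band} now turns \eqref{eq:close} into
\[
\log(\hat\sigma^2/\sigma_0^2)=(\hat\alpha-b)\Big\{\frac2d\log j+O(1)\Big\}+O(n^{-\epsilon_2}),\qquad j=j_1,j_2,
\]
for some $\epsilon_2>0$. Since $\log j_2-\log j_1\to\infty$, subtraction gives $\hat\alpha-b=O(n^{-\epsilon_2})$, and then $\hat\sigma^2-\sigma_0^2=O(n^{-\epsilon_2}\log n)$. Returning to $j_3$, the Mat\'ern parts of the two quadratic forms in \eqref{eq:close} differ by at most $\vartheta$ times a negative power of $n$. Hence so do the nuggets.
\end{proof}

Suppose that $a+\delta>b$, and put $u_n=n^{-\epsilon_1}$. By Lemma~\ref{lem:loc}, $\hat\theta$ lies with probability tending to one in the box
\[
\Theta_n=\{\theta:|\sigma^2-\sigma_0^2|\le u_n,\ |\alpha-b|\le u_n,\ \kappa_1\le\kappa\le\kappa_2,\ |\tau^2-\tau_0^2|\le u_n\vartheta\},
\]
where we keep $\tau^2=0$ if the nugget is not fitted. The box may extend beyond the working parameter set, which is harmless. Parametrize it affinely by $\xi\in[0,1]^4$. For $\mathcal I\subset\{1,2,3,4\}$, let $\partial_{\mathcal I}$ differentiate once in each $\xi_i$ with $i\in\mathcal I$. Iterating the one-dimensional inequality gives, for smooth $F$,
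\begin{equation}\label{eq:sob}
\sup_\xi|F(\xi)|\le\sum_{\mathcal I}\int_{[0,1]^4}|\partial_{\mathcal I}F|\md\xi .
\end{equation}
Write $\tilde x=\Sigma_*^{-1/2}x$ for vectors and $\tilde A=\Sigma_*^{-1/2}A\Sigma_*^{-1/2}$ for matrices. Call a family of matrices $R$, indexed by $n$ and $\xi$, \emph{negligible} if it is bounded in operator norm and its singular values satisfy $\lim_{k\to\infty}\limsup_n\sup_\xi s_k(R)=0$. Sums of negligible families, and their products with bounded families, are negligible. By Lemma~\ref{lem:eig}(i), $\tilde A$ is negligible if $\pm A\lesssim G_\alpha$ for some fixed $\alpha>b$.

\begin{Lemma}\label{lem:unif}
On $\Theta_n$ we have $\Sigma_\theta\asymp\Sigma_*$, and $\partial_{\mathcal I}(\tilde\Sigma_\theta^{-1}-I)$ is negligible for every $\mathcal I$, including the empty set.
\end{Lemma}

\begin{proof}
Write $\Sigma_\theta=\sigma_0^2M_{b,\kappa}+\tau_0^2I+K[g_\xi]+(\tau^2-\tau_0^2)I$. Direct differentiation gives
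\[
|\partial_{\mathcal I}g_\xi(\omega)|\lesssim u_n(1+\log\om)\om^{-2b+2u_n}.
\]
For $|\omega|\le n^{C_1}$ this is at most $Cu_n(\log n)\om^{-2b}$. If $C_1$ is large, the remaining frequencies contribute a matrix of norm at most $u_n\lambda_n(G_b)$, by \eqref{eq:det}. Hence $\pm\partial_{\mathcal I}K[g_\xi]\lesssim u_n(\log n)\Sigma_*$. Whenever the nugget is fitted, $\vartheta I\lesssim\Sigma_*$, so the last term of $\Sigma_\theta$ obeys the same bound. This proves $\Sigma_\theta\asymp\Sigma_*$. Finally, $M_{b,\kappa}-M_{b,\kappa_1}$ and its derivative in $\kappa$ lie between $\pm CG_{b+1}$. So all $\partial_{\mathcal I}(\tilde\Sigma_\theta-I)$ are negligible, and the product rule transfers this to the inverse.
\end{proof}

Define $J_n=\tr\tilde K_X\asymp J(a)$ and
\[
A_n(\theta)=\pE(x^\top\Sigma_\theta^{-1}w)=\tr(\Sigma_\theta^{-1}K[f_X\re T]).
\]
By Lemma~\ref{lem:unif}, $|A_n(\theta)|\lesssim J(a+\delta/2)$ on $\Theta_n$.

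\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We distinguish three cases for the upper bound.

Suppose that $a+\delta>b$. As $\Cov(\tilde w)$ is bounded, \eqref{eq:var} gives $\Var(\tilde x^\top R\tilde w)\lesssim\tr(R^\top\tilde K_XR)\le\|R\|^2J_n$. Apply this with $R=\partial_{\mathcal I}\tilde\Sigma_\theta^{-1}$ and take expectations in \eqref{eq:sob} to get
\[
\pE\sup_{\theta\in\Theta_n}|x^\top\Sigma_\theta^{-1}w-A_n(\theta)|\lesssim J_n^{1/2}.
\]
On $\Theta_n$ we also have $x^\top\Sigma_\theta^{-1}x\gtrsim|\tilde x|^2$, and $J_n/|\tilde x|^2=O_\bbP(1)$ by \eqref{eq:small}. Lemma~\ref{lem:loc} and Lemma~\ref{lem:trace}(i) and (iii) give
\[
\hat t=O_\bbP\Big(\frac{J(a+\delta/2)+J(a)^{1/2}}{J(a)}\Big)=O_\bbP(N^{-\delta}+\varrho_n).
\]

Suppose that $a+\delta\le b$ and $\tau_0=0$. The spectral density of $W$ is at most $C\om^{-2(a+\delta)}$, so Corollary~\ref{cor:any}(i) gives $\hat t=O_\bbP(n^{-\delta/d})$.

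Suppose that $a+\delta\le b$ and $\tau_0>0$. For a unit vector $v\in E_m$, the variance of $v^\top w$ is at most $C$ under $P$. Under $\hat Q$ it is at least $\hat t^2v^\top K_Xv\gtrsim\hat t^2N^{2\delta}$. Thus at least $m$ relative eigenvalues of the two covariances of $w$ exceed $c\hat t^2N^{2\delta}$. By \eqref{eq:bhat} and Lemma~\ref{lem:hell},
\[
m\,\varphi\big(\max(1,c\hat t^2N^{2\delta})\big)\le B(P,\hat Q)=O_\bbP(m).
\]
Since $\varphi$ increases to infinity on $[1,\infty)$, we get $\hat t=O_\bbP(N^{-\delta})$.

For the last assertion, let $T=0$ and $b_0=b$. If $a\ge b$ or the design is regular, Lemma~\ref{lem:trace}(ii) bounds the Kullback--Leibler divergence between two slopes that differ by $t$:
\begin{equation}\label{eq:kl}
\tfrac12t^2\tr(\Sigma_0^{-1}K_X)\lesssim t^2S(a)\asymp t^2\varrho_n^{-2}.
\end{equation}
When $\delta_*<0$ we have $a>b$ and $\varrho_n=1$. For a small fixed $t$, the two laws are then within $1/2$ in total variation for all $n$, which rules out a consistent estimator.
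\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For the lower bound it is enough to find two admissible models whose slopes differ by a multiple of $r_n$ and whose data laws are within $1/2$ in total variation \citep[Chapter 2]{tsybakov2009}. We give three constructions, all with $f_X=\om^{-2a}$ and $f_V=\sigma_0^2\om^{-2b}$.

\emph{Sampling error.} If $\delta\ge\delta_*$, then $b_0=b$ and $r_n\asymp\varrho_n$. Use \eqref{eq:kl} with $t=c\varrho_n$ and Pinsker's inequality.

\emph{Aliasing.} Let $q=n^{-1/d}/L$. Choose a nonzero smooth radial function $\phi_0$, supported in the open unit ball, with nonnegative Fourier transform $\psi_0(|\omega|)$. The function $\phi=\phi_0-\phi_0(2\,\cdot)$ vanishes at the origin, and its transform $\psi(|\omega|)$ satisfies
\[
\int_0^\infty\psi(r)r^{2a-1}\md r=(1-2^{2a-d})\int_0^\infty\psi_0(r)r^{2a-1}\md r\neq0 .
\]
Rescale $\phi$ by a constant so that this integral is one, and define
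\[
g(\omega)=\int_0^q\psi(r|\omega|)r^{2a-1}\md r,\qquad\Phi=g/f_X .
\]
As $2a>d$, the function $g$ is integrable, and its inverse transform is proportional to $\int_0^q\phi(s/r)r^{2a-d-1}\md r$. This vanishes for $s=0$ and for $|s|\ge q$, so $K[g]=0$. For $|\omega|\ge1$ we have $\Phi(\omega)=\int_0^{q|\omega|}\psi(r)r^{2a-1}\md r$, and $\Phi$ is bounded for $|\omega|<1$. Since $\psi$ decreases rapidly, $|\Phi(\omega)-1|\lesssim(q\om)^{-\delta}$.

With $t=cq^\delta$, both models $(\beta,T)=\pm(t,t(\Phi-1))$ are therefore admissible. In each of them $\Cov(y,x)=\pm tK[g]=0$ and $\Cov(y)=t^2K[\Phi^2f_X]+\Sigma_0$. The two data laws are identical, which gives the lower bound $n^{-\delta/d}$.

\emph{Measurement noise.} Let $\tau_0>0$, $R_0=n^{1/(2\delta+2\nu_X)}$ and $t=cR_0^{-\delta}$. Compare $(\beta,T)=(0,0)$ with $(\beta,T)=(t,-t1_{|\omega|\le R_0})$, which is admissible. Conditioning on $X$ and $V$ bounds the divergence by
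\[
\frac{nt^2}{2\tau_0^2}\int_{|\omega|>R_0}f_X\lesssim c^2nR_0^{-2\delta-2\nu_X}=c^2 .
\]
This gives the lower bound $n^{-\delta/(2\delta+2\nu_X)}$. The last two constructions together cover $\delta<\delta_*$.

The upper bound in the first case is Theorem~\ref{thm:rate}. In the second, use Lemma~\ref{lem:trace} with $(b_0,R)$ in place of $(b,N)$, so that $\vartheta=nR^{-2b_0}$ and $\Lambda=G_{b_0}+\vartheta I$. The condition $0<\delta<\delta_*$ implies $2b_0>\max(d,2\delta+2\nu_X)$ and $\delta<2(b_0-a)+d$. The first inequality gives $\vartheta\le1$ and hence $\Cov(w)\lesssim\Lambda/\vartheta$. By \eqref{eq:var}, $x^\top\Lambda^{-1}w$ has variance at most $CJ(a)/\vartheta$. By the second inequality and Lemma~\ref{lem:trace}(iii), its mean is $O(R^{-\delta}J(a))$. Using \eqref{eq:small} for the denominator, the GLS error is
\[
O_\bbP\big(R^{-\delta}+\{\vartheta J(a)\}^{-1/2}\big).
\]
Finally, $\vartheta J(a)\gtrsim nR^{-2\nu_X}\ge R^{2\delta}$ by Lemma~\ref{lem:trace}(i), and $R^{-\delta}=r_n$.
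\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wald}]
In both parts $a+\delta>b$ and $\delta_*\ge0$. By Lemma~\ref{lem:trace}, $J_n\asymp\varrho_n^{-2}\to\infty$ and $\|\tilde K_X\|\lesssim\max(1,N^{2(b-a)})=o(J_n)$. Split a negligible $R$ into a bounded part of rank less than $k$ and a part of norm $s_k(R)$. With $\|\cdot\|_1$ denoting the trace norm, this gives
\[
\tr(R^\top\tilde K_XR)+\|\tilde K_X^{1/2}R\tilde K_X^{1/2}\|_1\lesssim k\|\tilde K_X\|+s_k(R)J_n .
\]
Letting first $n$ and then $k$ tend to infinity shows that the left side is $o(J_n)$. Hence, uniformly in $\xi$,
\begin{equation}\label{eq:negl}
\pE|\tilde x^\top R\tilde x|=o(J_n),\qquad\Var(\tilde x^\top R\tilde w)=o(J_n).
\end{equation}
Also, $|\tilde x|^2$ has mean $J_n$ and variance at most $2\|\tilde K_X\|J_n=o(J_n^2)$. Combining \eqref{eq:sob}, \eqref{eq:negl} and Lemma~\ref{lem:unif}, we get, uniformly on $\Theta_n$,
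\[
x^\top\Sigma_\theta^{-1}x=J_n+o_\bbP(J_n),\qquad
x^\top\Sigma_\theta^{-1}w=A_n(\theta)+\tilde x^\top\tilde w-\pE(\tilde x^\top\tilde w)+o_\bbP(J_n^{1/2}).
\]

The matrix $\tilde K_z$ is negligible, so $\Var(\tilde x^\top\tilde z)\le2\tr(\tilde K_X\tilde K_z)=o(J_n)$. Given $x$, the variable $\tilde x^\top\tilde w_0$ is centered normal with variance $\tilde x^\top\tilde\Sigma_0\tilde x$. This variance is $J_n+o_\bbP(J_n)$, because $\tilde\Sigma_0-I$ is negligible by \eqref{eq:tail}. By Lemma~\ref{lem:loc}, we conclude that
\[
\se_n=J_n^{-1/2}\{1+o_\bbP(1)\},\qquad
\frac{\hat\beta_n-\beta}{\se_n}=\{1+o_\bbP(1)\}\big\{J_n^{-1/2}A_n(\hat\theta)+Z_n\big\},
\]
where $Z_n\to\pN(0,1)$ in distribution.

On $\Theta_n$, Lemma~\ref{lem:trace}(ii) gives $|A_n|\lesssim S(a+\delta/2)$. This sum is of order $N^{2\delta_*-\delta}$, $\log n$ or $1$, according as $\delta$ is less than, equal to or greater than $2\delta_*$. If $\delta>\delta_*\ge0$, it is $o(\varrho_n^{-1})$ in each case, which proves (i).

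In (ii), $K[f_X\re T]\asymp G_{a+\delta/2}$, so $A_n\asymp N^{2\delta_*-\delta}$ on $\Theta_n$, while $J_n\asymp N^{2\delta_*}$. Thus $J_n^{-1/2}A_n(\hat\theta)$ lies between two positive multiples of $N^{\delta_*-\delta}$ with probability tending to one. For $\delta<\delta_*$ it dominates $Z_n$, which gives the stated order and the vanishing coverage. For $\delta=\delta_*$ it shifts $Z_n$ upwards by at least a positive constant, so the limit cannot be standard normal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:self}]
Changing the sign of $Y$ if necessary, assume that $\beta>0$. The data satisfy Assumption~\ref{ass:gauss} with slope zero and $\cT=\beta\cS$, after enlarging $L$. For $\gamma<0$, apply Theorem~\ref{thm:rate}. In the other case $\nu_X>\nu_V$ and $\nu_V-\nu_X<\delta<0<\delta_*$, so Theorem~\ref{thm:wald}(ii) applies.
\end{proof}

\end{document}
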